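\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{rmktemp}[thm]{Remark}
\newenvironment{rmk}{\begin{rmktemp}\normalfont}{\end{rmktemp}}
\newenvironment{pf}{\smallskip\noindent\emph{Proof}\quad}%
{\hfill$\square$\par\smallskip}
\newenvironment{pfof}[1]{\smallskip\noindent\emph{Proof of #1}%
\quad}{\hfill$\square$\par\smallskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ulim}[1]{#1\text{-}\!\lim}
\newcommand{\res}{{\upharpoonright}}
\renewcommand{\phi}{\varphi}

\title{Direct Summands of Iterated Sums and Products\\
of Infinite Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Reid class is the closure of $\Z$ under direct sums and direct
products.  We prove in ZFC that it is not closed under direct
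summands, and we determine exactly which Reid groups of non-measurable
cardinality have all their summands in the class.  The summands of
$\bigoplus_\omega\prod_\omega\bigoplus_\omega\Z$ cannot even be
classified by countable structures.  We also show, assuming the
consistency of a supercompact cardinal, that ZFC does not decide
whether every summand of a product of copies of $\Z$ is again such a
product.
\end{abstract}

\section{Introduction}\label{intro}

All groups in this paper are abelian.  Let $X$ be a set and let
$\scr I$ be an ideal of subsets of $X$ that contains the finite sets
and possibly $X$ itself.  These data determine a \emph{partial
product}
$$
\Pi(X,\scr I)=\{g\in\Z^X:\supp(g)\in\scr I\},
$$
where $\supp(g)=\{\xi:g(\xi)\neq0\}$.  Blass and Shelah \cite{bs}
settled the embedding problem for the groups $\Pi(\kappa,{<}\alpha)$
that arise when $X=\kappa$ and $\scr I$ consists of the sets of size
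less than $\alpha$.

Other partial products arise by iteration.  The \emph{Reid class}
\cite{reid} is the smallest class of groups that contains $\Z$ and is
closed under isomorphism, direct sums, and direct products.  Its
members, the \emph{Reid groups} or $\Z$-kernel groups, are all
isomorphic to partial products, because direct sums and direct
products of partial products are partial products.  Writing $G^*$ for
$\operatorname{Hom}(G,\Z)$, we single out two of them,
$$
R=\bigoplus_\omega\prod_\omega\bigoplus_\omega\Z
\qquad\text{and}\qquad
R^*\cong\prod_\omega\bigoplus_\omega\prod_\omega\Z .
$$
By a \emph{product}, without qualification, we mean a group isomorphic
to some $\Z^X$.  A set or group is \emph{non-measurable} if it is
smaller than every measurable cardinal.

Is every direct summand of a Reid group a Reid group?  (See Eklof and
Mekler \cite{em}, Chapter~X and the list of open problems.)  Our main
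result answers this negatively and locates exactly where the failure
begins.

\begin{thm}\label{main}
For a non-measurable Reid group $G$, the following are equivalent.
\begin{enumerate}
\item Every summand of $G$ is a Reid group.
\item Every summand of $G$ is isomorphic to a partial product.
\item Neither $R$ nor $R^*$ is isomorphic to a summand of $G$.
\item $G\cong S\oplus P$, where $S$ is a direct sum of products and
$P$ is a direct product of free groups.
\end{enumerate}
In particular, the Reid class is not closed under direct summands.
\end{thm}

Earlier work on the Reid class concerns mainly the hierarchy obtained
by counting alternations of sums and products.  That it does not
collapse was shown by Ivanov \cite{ivanov} and Zimmermann-Huisgen
\cite{zh}; see \cite{dzh,eda1,kriz} for further results and
\cite{eda2} for measurable cardinalities.  Eda and Ohta \cite{eo}
found dual groups outside the class.  For summands, the known results
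were positive.  A summand of a non-measurable product is a product
(Nunke \cite{nunke}), and O'Neill \cite{on1} extended this to reduced
direct products of torsion-free groups of rank one.

The negative half of Theorem~\ref{main} comes from the following
stronger result.  Let $K$ be the compact space of functions
$x:\omega\to\omega$ such that $x(k)\leq k$ for all $k$.

\begin{thm}\label{wild}
There are summands $G_x$ of $R$, for $x\in K$, such that:
\begin{enumerate}
\item No $G_x$ is isomorphic to a partial product.
\item $G_x$ is isomorphic to a summand of $G_y$ if and only if $x-y$
is bounded above.
\item $G_x\cong G_y$ if and only if $x-y$ is bounded.
\end{enumerate}
\end{thm}

Taking $x(k)\in\{0,k\}$, we find a copy of the partial order
$\scr P(\omega)/\text{fin}$ among the summands of $R$.  Moreover, the
relation in part~3 is complete among $K_\sigma$ equivalence relations
\cite{ros}, so by \cite{kl} it is not Borel reducible to the orbit
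relation of any Polish group action.  Thus, although $G_x$ is given by
an explicit formula in $x$, no Borel assignment of countable
structures to the parameters $x$ yields complete isomorphism
invariants for these groups.

Blass and Shelah were able to remove the hypothesis of
non-measurability from their embedding theorem.  For summands this
cannot be done, even in Nunke's theorem.

\begin{thm}\label{large}
\begin{enumerate}
\item Let $\kappa$ be the first measurable cardinal.  If every
countably complete ultrafilter on $\lambda$ contains a set of size at
most $\kappa$, then every summand of $\Z^\lambda$ is a product.
\item Let $\kappa$ be strongly compact and let $\theta$ be a strong
limit cardinal of cofinality greater than $\kappa$.  Suppose that
$\kappa$ remains strongly compact when $\theta$ Cohen subsets of
$\kappa$ are added.  Then $\Z^\theta$ has a summand that is not a
product and not even a Reid group.
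\end{enumerate}
\end{thm}

The hypothesis of part~1 holds for all $\lambda$ in the model $L[U]$,
where every non-principal countably complete ultrafilter is isomorphic
to a finite power of $U$ by Kunen's analysis \cite{kunen}.  The
hypothesis of part~2 holds when $\kappa$ is indestructibly
supercompact in the sense of Laver \cite{laver}.  So, if a
supercompact cardinal is consistent, then the statement ``every
summand of a product is a product'' is independent of ZFC, even with
a measurable cardinal assumed.  Summands of large products were
studied by O'Neill \cite{on2}.  We have not been able to consult that
paper, and part~1 may overlap with it.

Section~\ref{homs} collects facts about homomorphisms.  We prove
Theorem~\ref{wild} in Section~\ref{constr}, Theorem~\ref{main} in
Section~\ref{pos}, and Theorem~\ref{large} in Section~\ref{meas}.

\section{Homomorphisms}\label{homs}

We write $G^\omega$ and $G^{(\omega)}$ for the direct product and the
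direct sum of countably many copies of $G$, we put $F=\Z^{(\omega)}$,
and we denote unit vectors by $e_\xi$.  We use two classical theorems.
The first is in \cite[\S94]{fuchs}; the second is a special case of
\cite[Theorem~2]{dzh}, which extends \cite{chase1}.  In both, the
$G_i$ are torsion-free and $I$ is non-measurable.

\begin{thm}[Specker, \L o\'s]\label{los}
Every homomorphism from $\prod_{i\in I}G_i$ to a free group factors
through the projection to a finite subproduct.
\end{thm}

\begin{thm}[Chase, Dugas, Zimmermann-Huisgen]\label{chase}
Let $f:\prod_{i\in I}G_i\to\bigoplus_{j\in J}H_j$ be a homomorphism,
where each $H_j$ embeds in a product.  Then there are finite sets
$I_0$ and $J_0$ such that $f$ maps $\prod_{i\in I-I_0}G_i$ into
$\bigoplus_{j\in J_0}H_j$.
\end{thm}

By Theorem~\ref{los}, duality interchanges non-measurable direct sums
and direct products.  Hence non-measurable Reid groups, and their
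summands, are naturally isomorphic to their double duals.  Also, if
$X$ is non-measurable, then a homomorphism $\Pi(X,\scr I)\to\Z$ is
determined by its values on the unit vectors, and the possible
families of values are those whose support meets each member of
$\scr I$ in a finite set.  So the dual of a non-measurable partial
product is a partial product.

We regard $F^\omega$ as the group of functions
$y:\omega\times\omega\to\Z$ such that, for each $n$, $y(n,m)=0$ for
almost all $m$.  The \emph{diagonal entries} of an endomorphism $w$ of
$F^\omega$ are the integers $w(e_z)(z)$.  The next lemma gives the
property of partial products that our summands will lack.

\begin{la}\label{ones}
Let $G=\Pi(X,\scr I)$, with $X$ non-measurable.  If some endomorphism
of $F^\omega$ with all diagonal entries non-zero factors through $G$,
then so does some endomorphism with all diagonal entries equal to $1$.
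\end{la}

\begin{pf}
Let the given endomorphism be $vu$, where $u:F^\omega\to G$ and
$v:G\to F^\omega$.  For $z\in\omega\times\omega$,
Theorem~\ref{los} gives
$$
0\neq vu(e_z)(z)=\sum_{\xi\in X}u(e_z)(\xi)\cdot v(e_\xi)(z),
$$
with only finitely many non-zero terms.  Choose $\xi_z$ for which the
term is non-zero, and define
$$
u'(y)(\xi)=\sum_{z:\,\xi_z=\xi}y(z),\qquad v'(g)(z)=g(\xi_z).
$$
Then $v'u'(e_z)(z)=1$.  It remains to check that these formulas define
maps $u':F^\omega\to G$ and $v':G\to F^\omega$.

Let $g\in G$ have support $Y$, and fix $n$.  By Theorem~\ref{los}, the
$n^{\text{th}}$ component of $v$ maps $\Z^Y$ onto a finitely generated
subgroup of $F$.  So for all large $m$ we have $v(e_\xi)(n,m)=0$ for
every $\xi\in Y$, and therefore $\xi_{(n,m)}\notin Y$.  Thus
$v'(g)\in F^\omega$.

Let $y\in F^\omega$ have support $B$, enumerated in order type at most
$\omega$.  For $\xi\in X$, the homomorphism $\phi_\xi:\Z^B\to\Z$ given
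by $\phi_\xi(y')=u(y')(\xi)$ is a finite linear combination of
coordinates, and it involves every $z\in B$ with $\xi_z=\xi$.  So the
sum defining $u'(y)(\xi)$ is finite.  For $z\in B$, the last
coordinate involved in $\phi_{\xi_z}$ is $z$ or a later one.  Hence
each coordinate is the last one for only finitely many of these
homomorphisms.  We can therefore choose the coordinates of some
$y'\in\Z^B$, one at a time, so that $\phi_{\xi_z}(y')\neq0$ for all
$z\in B$.  Then
$$
\supp(u'(y))\subseteq\{\xi_z:z\in B\}\subseteq\supp(u(y'))\in\scr I,
$$
and so $u'(y)\in G$.
\end{pf}

For a homomorphism $f:M\to M'$ and an integer $N\geq1$, let $r_N(f)$
be the least number of generators of the image of $f$ in $M'/2^NM'$,
or $\infty$ if that image is infinite.  Subgroups and quotients of a
finitely generated group need no more generators than the group
itself.  Therefore
\begin{equation}\label{rank}
r_N(f+g)\leq r_N(f)+r_N(g)\qquad\text{and}\qquad r_N(vfu)\leq r_N(f).
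\end{equation}
These numbers will play the role that diametral dimension plays for
K\"othe sequence spaces.

\section{Proof of Theorem~\ref{wild}}\label{constr}

We shall form an increasing union $A$ of copies $A_j$ of $F^\omega$,
in which every component $A_j\to F$ of the inclusion
$A_j\to A_{j+1}$ has finite image modulo~2.  This will prevent $A$
from being a partial product.  To make $A$ a summand of
$\bigoplus_jA_j$, we need maps $A\to A_{j+1}$ that fix $A_j$; a
telescoping sum then does the rest, as in Whitehead's construction of
projective modules \cite{wh}.  We obtain these maps by arranging our
copies of $F$ in a chain that decreases along the Kleene--Brouwer
ordering of finite sequences.

Fix $x\in K$ and put $h(k)=k^2+k-x(k)$.  This function is strictly
increasing.  For $t=(t_1,\dots,t_j)\in\omega^j$ and $k\in\omega$,
define
$$
d_t(k)=\sum_i\,(k-t_i)(k+1)^{h(k)-i},
$$
where the sum is over those $i$ for which $1\leq i\leq\min\{j,h(k)\}$
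and $t_1,\dots,t_i<k$.  Thus the coefficients $k-t_i$ are the leading
digits of $d_t(k)$ in base $k+1$.  We write $tn$ for $t$ followed by
the term $n$, and we put $\delta_{tn}=d_{tn}-d_t$.

\begin{la}\label{digits}
Let $t\in\omega^j$ and $n\in\omega$.
\begin{enumerate}
\item $0\leq\delta_{tn}(k)<(k+1)^{h(k)-j}$ for all $k$, and
$\delta_{tn}(k)=0$ if some term of $tn$ is at least $k$.
\item $\delta_{tn}(k)\geq(k+1)^{h(k)-j-1}$ for all sufficiently large
$k$.
\item If $s$ begins with $t(n+1)$, then $d_s(k)\leq d_{tn}(k)$ for all
$k$.
\end{enumerate}
\end{la}

\begin{pf}
If $h(k)>j$ and all terms of $tn$ are less than $k$, then
$\delta_{tn}(k)=(k-n)(k+1)^{h(k)-j-1}$.  Otherwise
$\delta_{tn}(k)=0$.  This gives 1 and 2.  For 3, if the sum defining
$d_s(k)$ has no term with $i=j+1$, then
$d_s(k)=d_t(k)\leq d_{tn}(k)$.  If it has such a term, then so does
the sum for $d_{tn}(k)$.  The two numbers then have the same first $j$
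digits, and the next digit is smaller for $d_s(k)$.
\end{pf}

Let $L_k$ be free of rank $k!$, and define subgroups of
$\mathbb Q\otimes\bigoplus_kL_k$ by
$$
M_t=\bigoplus_{k\in\omega}2^{-d_t(k)}L_k .
$$
Each $M_t$ is isomorphic to $F$.  By Lemma~\ref{digits},
\begin{equation}\label{kb}
M_t\subseteq M_{tn},\qquad\text{and}\qquad
M_s\subseteq M_{tn}\ \text{ if $s$ begins with }t(n+1).
\end{equation}
In the evident bases, the inclusion $M_t\to M_{tn}$ is diagonal, with
$k!$ entries $2^{\delta_{tn}(k)}$ for each $k$.  Hence
\begin{equation}\label{count}
r_N(M_t\to M_{tn})=\sum_{k:\,\delta_{tn}(k)<N}k!\,,
\end{equation}
which is finite by part~2 of the lemma.

For $j\geq1$, let $A_j=\prod_{t\in\omega^j}M_t\cong F^\omega$.  We
view an element $a$ of $A_j$ as a function on infinite sequences
$\sigma\in\omega^\omega$, the value $a(\sigma)$ being the component of
$a$ at $\sigma\res j$.  Then $A_j\subseteq A_{j+1}$.  Define
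$$
A=\bigcup_{j\geq1}A_j\qquad\text{and}\qquad G_x=A^{(\omega)}.
$$

To see that $G_x$ is a summand of $R$, define $\rho_j:A\to A_j$ as
follows.  For $tn\in\omega^j$, the component of $\rho_j(a)$ at $tn$ is
$a(\sigma)$, where $\sigma$ consists of $t(n+1)$ followed by zeros.
This value lies in $M_{\sigma\res l}$ for all large $l$, and so it
lies in $M_{tn}$ by \eqref{kb}.  Clearly $\rho_{j+1}$ fixes $A_j$
pointwise.  Put $\rho_0=0$ and $\tau_j=\rho_j-\rho_{j-1}:A\to A_j$.
For each $a\in A$, almost all $\tau_j(a)$ vanish, and
\begin{equation}\label{tele}
a=\sum_{j\geq1}\tau_j(a).
\end{equation}
So the map $\tau=(\tau_j):A\to\bigoplus_jA_j\cong R$ has a left
inverse, namely summation.  Hence $A$ is isomorphic to a summand of
$R$, and $G_x$ to a summand of $R^{(\omega)}\cong R$.

The next two lemmas describe maps that factor through these groups.

\begin{la}\label{lower}
For $j\geq1$, the product of inclusions
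$$
\iota_j:\prod_{t\in\omega^j}M_t\to\prod_{t\in\omega^j}M_{t0}
$$
factors through $A$, and therefore through $G_x$.
\end{la}

\begin{pf}
It is the inclusion $A_j\to A$, followed by $\rho_{j+1}$ and then by a
projection.
\end{pf}

\begin{la}\label{upper}
Let $w$ be an endomorphism of $F^\omega$ that factors through $G_x$,
and let $w_n:F\to F$ be its component from the $n^{\text{th}}$ factor
to the $n^{\text{th}}$ factor.  There is $j$ such that, for all large
$n$, $w_n$ is a finite sum of maps each of which factors through an
inclusion $M_t\to M_{tm}$ with $t\in\omega^j$.
\end{la}

\begin{pf}
Write $w=vu$, with $u:F^\omega\to G_x$.  Apply Theorem~\ref{chase} to
$u$ followed by $\tau^{(\omega)}:G_x\to(\bigoplus_jA_j)^{(\omega)}$.
In view of \eqref{tele}, we obtain finite $n_0$, $j$, and $q$ such
that $u$ maps $\prod_{n\geq n_0}F$ into $A_j^{\,q}$, the sum of the
first $q$ copies of $A_j$.

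Fix $n\geq n_0$.  By Theorem~\ref{los}, the $n^{\text{th}}$ component
of $v$, restricted to $A_{j+1}^{\,q}$, is a finite sum of maps each of
which factors through the projection to a single factor $M_{tm}$.  On
$A_j^{\,q}$, such a projection is a projection to $M_t$ followed by
the inclusion $M_t\to M_{tm}$.
\end{pf}

We can now prove part~1 of the theorem.  In the evident bases,
$\iota_1$ is an endomorphism of $F^\omega$ with non-zero diagonal
entries.  Suppose $G_x\cong\Pi(X,\scr I)$.  Then
$|X|\leq|G_x|=2^{\aleph_0}$, so $X$ is non-measurable.  By
Lemmas~\ref{lower} and~\ref{ones}, some endomorphism $w$ of $F^\omega$
with all diagonal entries 1 factors through $G_x$.  By
Lemma~\ref{upper}, \eqref{rank}, and \eqref{count}, $r_1(w_n)$ is
finite for large $n$.  So the image of $w_n$ in $F/2F$ lies in the
span of finitely many unit vectors.  But then almost all diagonal
entries of $w_n$ are even, a contradiction.

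For part~2, we use primes to mark the objects built from $y$ in place
of $x$.  Note that $h'-h=x-y$.

Suppose first that $G_x$ is isomorphic to a summand of $G_y$.  Then
$\iota_1$ factors through $G_y$.  By Lemma~\ref{upper} for $G_y$,
there are $n$, $j$, and $C$ such that the inclusion
$f:M_{(n)}\to M_{(n,0)}$ is a sum of $C$ maps, each factoring through
an inclusion $M'_t\to M'_{tm}$ with $t\in\omega^j$.  If $x-y$ is not
bounded above, we can choose $k>2C$ such that $h'(k)\geq h(k)+j$ and
such that the estimate in Lemma~\ref{digits}(2) holds from $k$ onward
for each of the $C$ relevant functions $\delta'_{tm}$.  Put
$N=(k+1)^{h(k)-1}$.  Then $\delta_{(n,0)}(k)<N$, whereas for all
$l\geq k$
$$
\delta'_{tm}(l)\geq(l+1)^{h'(l)-j-1}\geq(k+1)^{h'(k)-j-1}\geq N.
$$
Now \eqref{rank} and \eqref{count} give
$$
k!\leq r_N(f)\leq C\sum_{l<k}l!\leq2C\,(k-1)!,
$$
contrary to $k>2C$.

Conversely, suppose $h'\leq h+c$ with $c\in\omega$.  Fix $j\geq1$ and
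put $i=j+1+c$.  Assign to the sequences $tn\in\omega^{j+1}$ distinct
sequences $s\in\omega^i$, taking the first term $s_1$ so large that
the estimate in Lemma~\ref{digits}(2) holds for $\delta_{tn}(k)$
whenever $k>s_1$.  For $k\leq s_1$ we have $\delta'_{s0}(k)=0$, and
for $k>s_1$ we have
$$
\delta'_{s0}(k)<(k+1)^{h'(k)-i}\leq(k+1)^{h(k)-j-1}\leq\delta_{tn}(k).
$$
So $\delta'_{s0}\leq\delta_{tn}$ everywhere, and the inclusion
$M_t\to M_{tn}$ factors through the inclusion $M'_s\to M'_{s0}$.

The inclusion $A_j\to A_{j+1}$ is the diagonal map
$\prod_tM_t\to\prod_{t,n}M_t$ followed by the product of the
inclusions $M_t\to M_{tn}$.  It therefore factors through $\iota'_i$,
and hence through $A'$.  So we can write the inclusion $A_j\to A$ as
$v_ju_j$, with $u_j:A_j\to A'$ and $v_j:A'\to A$.  By \eqref{tele},
the map $(u_j\tau_j)_{j\geq1}$ from $A$ to
$\bigoplus_{j\geq1}A'\cong G_y$ has the left inverse $\sum_jv_j$.
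Thus $A$ is isomorphic to a summand of $G_y$, and $G_x$ to a summand
of $G_y^{(\omega)}\cong G_y$.  This proves part~2.

Finally, $G_x\cong G_x\oplus G_x$.  So if $G_x$ is isomorphic to a
summand of $G_y$, then $G_y\cong G_x\oplus G_y$.  If each of the two
is isomorphic to a summand of the other, then both are isomorphic to
$G_x\oplus G_y$.  Thus part~3 follows from part~2, and
Theorem~\ref{wild} is proved.

\section{Proof of Theorem~\ref{main}}\label{pos}

All groups in this section are non-measurable.  We call a direct sum
of products a \emph{$\Sigma\Pi$-group} and a direct product of free
groups a \emph{$\Pi\Sigma$-group}.

We have already noted that 1 implies 2.  To see that 2 implies 3,
recall that $G_x$ is a summand of $R$ and is not isomorphic to a
partial product.  Its dual is a summand of $R^*$ and is not isomorphic
to a partial product either, for otherwise $G_x\cong G_x^{**}$ would
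be.

We prove that 3 implies 4 by induction on the construction of $G$, the
case $G=\Z$ being trivial.  Suppose $G=\bigoplus_iG_i$ satisfies 3.
Then so does each $G_i$, and hence $G_i\cong S_i\oplus P_i$ as in 4.
If $P_i$ has infinitely many factors of infinite rank, then it has
$F^\omega$ as a summand.  Since $R$ is not a summand of $G$, this
happens for only finitely many $i$.  Every other $P_i$ is the direct
sum of a free group and a product, so it is a $\Sigma\Pi$-group.  Thus
$G$ satisfies 4.  The case $G=\prod_iG_i$ is symmetric: only finitely
many $S_i$ have $(\Z^\omega)^{(\omega)}$ as a summand, and the others
are $\Pi\Sigma$-groups.

It remains to prove that 4 implies 1.  We shall show that the groups
described in 4 form a class closed under summands.  The method is to
filter such a group by summands that are invariant under a given
idempotent.

\begin{la}\label{inv}
Let $\pi$ be an idempotent endomorphism of any group $G$, let $U$ be a
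$\pi$-invariant summand, and let $\bar\pi$ be the induced idempotent
on $G/U$.  Then $\pi U$ is a summand of $\pi G$, and
$\pi G/\pi U\cong\bar\pi(G/U)$.
\end{la}

\begin{pf}
The group $\pi U$ is a summand of $U$, hence of $G$, and hence of
$\pi G$.  It equals $U\cap\pi G$, the kernel of the natural map from
$\pi G$ onto $\bar\pi(G/U)$.
\end{pf}

For a subgroup $M$ of $G$, let the \emph{closure} $\overline M$
consist of the elements annihilated by every member of $G^*$ that
annihilates $M$ (compare \cite{chase2}).  If $M$ is invariant under an
endomorphism, then so is $\overline M$.  If $G$ embeds in a product,
then its summands are closed.

\begin{la}\label{closure}
If $Q$ is a product, $S$ is a $\Sigma\Pi$-group, and $f:Q\to S$ is a
homomorphism, then $\overline{f(Q)}$ is a product and a summand of
$S$.
\end{la}

\begin{pf}
By Theorem~\ref{chase}, a cofinite subproduct of $Q$ is mapped into a
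finite subsum of $S$.  The rest of $Q$ is finitely generated, so we
may assume that $S$ is itself a product.  Then $S^*$ and $Q^*$ are
free.  So the kernel $N$ of $f^*:S^*\to Q^*$ has a free complement
$N'$.  Under $S\cong S^{**}$, the closure of $f(Q)$ is the annihilator
of $N$, which is a summand isomorphic to the product $(N')^*$.
\end{pf}

Applied to a projection of $Q$, this lemma gives Nunke's theorem.  The
next lemma follows from it by Kaplansky's method \cite{kap}, and we
claim no novelty for it.

\begin{la}\label{two}
Summands of $\Sigma\Pi$-groups are $\Sigma\Pi$-groups.  Summands of
$\Pi\Sigma$-groups are $\Pi\Sigma$-groups.
\end{la}

\begin{pf}
The second statement follows from the first by duality.  For the
first, let $\pi$ be an idempotent endomorphism of
$S=\bigoplus_{i\in I}Q_i$, where the $Q_i$ are products.

Suppose $I=\omega$.  The closures $C_n$ of the groups
$\pi(\bigoplus_{i<n}Q_i)$ form an increasing chain with union $\pi S$.
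By Lemma~\ref{closure}, each $C_n$ is a summand of the product
$C_{n+1}$, so its complement there is a product.  The direct sum of
these complements is $\pi S$.

In general, each $\pi Q_i$ lies in a finite subsum.  So $I$ is the
union of a continuous increasing chain of sets $I_\alpha$, starting
with the empty set and with countable successive differences, such
that the subsums $S_\alpha=\bigoplus_{i\in I_\alpha}Q_i$ are
$\pi$-invariant.  By Lemma~\ref{inv} and the countable case,
$\pi S_\alpha$ has a complement in $\pi S_{\alpha+1}$ that is a
$\Sigma\Pi$-group.  Again the direct sum of these complements is
$\pi S$.
\end{pf}

Now let $G=S\oplus P$ be as in 4, and let $\pi$ be an idempotent
endomorphism of $G$.  By Theorem~\ref{chase}, there are a
decomposition $P=N_0\oplus P'$ with $N_0$ free and a finite subsum
$Q_0$ of $S$ such that
$$
\pi P'\subseteq Q_0\oplus P.
$$
We deal with the exceptional parts $N_0$ and $Q_0$ in turn.

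Let $p:G\to N_0$ be the projection, and put
$G_1=\ker p\cap\ker p\pi$.  This subgroup is $\pi$-invariant.  The
quotient $G/G_1$ embeds in $N_0\oplus N_0$, so it is free and $G_1$ is
a summand.  By Lemma~\ref{inv}, $\pi G$ is the direct sum of
$\pi G_1$ and a free group.  It therefore suffices to treat $\pi G_1$.

Let $\psi:S\oplus P'\to N_0$ be the restriction of $p\pi$, so that
$G_1=\ker\psi$.  Since subgroups of $N_0$ are free, we have
$P'=P_1\oplus N_1$, where $P_1=P'\cap G_1$, $N_1$ is free, and $\psi$
is one-to-one on $N_1$.  Then
$$
G_1=P_1\oplus S_1,\qquad\text{where }S_1=G_1\cap(S\oplus N_1).
$$
For the same reason, $S_1$ is a summand of $S\oplus N_1$.  By
Lemma~\ref{two}, $P_1$ is a $\Pi\Sigma$-group and $S_1$ is a
$\Sigma\Pi$-group.  Furthermore,
$$
\pi P_1\subseteq G_1\cap(Q_0\oplus P)=P_1\oplus Q,
\qquad\text{where }Q=G_1\cap(Q_0\oplus N_1)\subseteq S_1 .
$$
The point of passing to $G_1$ is that $Q$ is a product.  Indeed, by
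Theorem~\ref{los}, $Q_0=Q_0'\oplus Q_0''$, where $Q_0'$ is a product
on which $\psi$ vanishes and $Q_0''$ has finite rank.  So $Q$ is the
direct sum of $Q_0'$ and $G_1\cap(Q_0''\oplus N_1)$.  The latter group
embeds in $Q_0''$, because $\psi$ is one-to-one on $N_1$.

The subgroup $P_1+Q+\pi Q$ of $G_1$ is $\pi$-invariant, and so is its
closure $U$ in $G_1$.  If $p_1:G_1\to S_1$ is the projection, then
$U=P_1\oplus C$, where $C$ is the closure of $Q+p_1\pi Q$ in $S_1$.
By Lemma~\ref{closure}, applied to $Q\oplus Q$, the group $C$ is a
product and a summand of $S_1$.  Hence $U$ is a $\Pi\Sigma$-group and
a summand of $G_1$, and $G_1/U\cong S_1/C$ is a $\Sigma\Pi$-group.  By
Lemmas~\ref{inv} and~\ref{two}, $\pi G_1$ is the direct sum of a
$\Pi\Sigma$-group and a $\Sigma\Pi$-group.  This completes the proof
of Theorem~\ref{main}.

\begin{rmk}
The groups studied in \cite{bs} have only the expected summands.  If
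$\kappa$ is non-measurable and $\alpha$ is uncountable, then every
summand of $\Pi(\kappa,{<}\alpha)$ is isomorphic to some
$\Pi(\lambda,{<}\alpha)$, read as $\Z^\lambda$ when $\lambda<\alpha$.

Indeed, an idempotent $\pi$ is given by a matrix whose rows have
finite supports.  If $|Y|<\alpha$, then fewer than $\alpha$ of these
supports meet $Y$.  For by \cite[Theorem~2]{bs}, given any
$\alpha$-indexed family of nonempty finite sets, some set meets
$\alpha$ of them in exactly one point each; so otherwise $\pi$ would
send the characteristic function of a subset of $Y$ outside the group.
Thus the columns have supports of size less than $\alpha$, and these
sizes are bounded below $\alpha$ if $\alpha$ is singular.  Join two
indices when the corresponding matrix entry is non-zero.  It follows
that any union of fewer than $\alpha$ connected components of this
graph has size less than $\alpha$.  Now apply Nunke's theorem to each
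component.
\end{rmk}

\section{Proof of Theorem~\ref{large}}\label{meas}

For a countably complete ultrafilter $\scr U$ on $X$ and $g\in\Z^X$,
let $\ulim{\scr U}g$ be the value that $g$ takes on a set in $\scr U$.
By Balcerzyk's theorem \cite{bal}, these homomorphisms form a basis of
$(\Z^X)^*$; we identify them with the ultrafilters.  We also use
\cite[Theorem~3]{bs}: given non-principal ultrafilters $\scr U_i$ on
an infinite cardinal $\kappa$, for $i\in\kappa$, some
$X\subseteq\kappa$ of size $\kappa$ belongs to no $\scr U_i$ with
$i\in X$.

\begin{pfof}{part~1}
We first treat $\lambda=\kappa$.  Let $A=\pi\Z^\kappa$ with $\pi$
idempotent, let $D=(\Z^\kappa)^*$, and identify $A^*$ with the summand
$\pi^*D$ of $D$.  The natural map of a dual group into its double dual
splits, and this property passes to summands.  So $A$ is isomorphic to
a summand of $A^{**}$.  If the free group $A^*$ has rank less than
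$\kappa$, then Nunke's theorem applies.  We may therefore assume that
its rank is at least $\kappa$.

By recursion on $i<\kappa$, we choose a set $E_i$ of fewer than
$\kappa$ basis elements of $D$ and an element $\phi_i\in A^*$.  Let
$E_i$ contain all ultrafilters occurring in the earlier $\phi_l$, and
let it span a $\pi^*$-invariant subgroup $D_i$.  The image of $A^*$ in
$D/D_i$ is a non-zero summand.  So we can choose $\phi_i$ whose
coefficients outside $E_i$ have greatest common divisor 1.  Among the
ultrafilters occurring in $\phi_i$, let $V_i$ consist of those in
$E_i$ and $W_i$ of the others.  All our ultrafilters are
$\kappa$-complete, so some $B_i\subseteq\kappa$ belongs to every
member of $W_i$ and to no member of $E_i$.

Enumerate each $W_i$.  Since $\kappa$ is measurable, we can pass to a
subsequence of length $\kappa$ on which $|V_i|$ and $|W_i|$ are
constant and on which, for $l<i$, whether $B_l$ belongs to the
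$r^{\text{th}}$ member of $W_i$ depends only on $r$.  Re-index this
subsequence by $\kappa$.  Then $B_l-B_{l+1}$ belongs to every member
of $W_l$ and to no member of $W_i$ for $i>l$.  So the sets
$$
C_i=(B_i-B_{i+1})-\bigcup_{l<i}(B_l-B_{l+1})
$$
are pairwise disjoint, and $C_i$ belongs to every member of $W_i$ and
to no member of $E_i$.  By the choice of $\phi_i$, there is
$b_i\in\Z^\kappa$ supported in $C_i$ with $\phi_i(b_i)=1$.  Define an
endomorphism $u$ of $\Z^\kappa$ by $u(y)=\sum_iy(i)b_i$.

The members of $W_i$ together contribute $y(i)$ to $\phi_i(u(y))$.  A
member $\scr U$ of $V_i$ contributes nothing unless it contains
$\bigcup_lC_l$.  In that case it contributes a fixed multiple of
$\ulim{\scr U'}y$, where $\scr U'$ is the image of $\scr U$ under the
map sending $C_l$ to $l$.  If $\scr U'$ is principal at $l$, then
$l<i$, because $\scr U\in E_l$ for all $l\geq i$.  Applying
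\cite[Theorem~3]{bs} $|V_i|$ times, we obtain $X\subseteq\kappa$ of
size $\kappa$ that belongs to none of the non-principal $\scr U'$
arising from indices $i\in X$.  For $y\in\Z^X$ and $i\in X$, it
follows that $\phi_i(\pi u(y))=\phi_i(u(y))$ is $y(i)$ plus a finite
linear combination of earlier coordinates of $y$.  By transfinite
recursion, the composite
$$
\Z^X\xrightarrow{\ \pi u\ }A\xrightarrow{\ (\phi_i)_{i\in X}\ }\Z^X
$$
is bijective.  So $\Z^\kappa$ is isomorphic to a summand of $A$, whence
$A\cong A\oplus\Z^\kappa$.  On the other hand, $A^\omega$ is a summand
of $(\Z^\kappa)^\omega\cong\Z^\kappa$, whence
$\Z^\kappa\cong A\oplus\Z^\kappa$.  Thus $A\cong\Z^\kappa$.

Now let $\pi$ be an idempotent endomorphism of $\Z^\lambda$.  By
hypothesis, each coordinate of $\pi g$ depends on at most $\kappa$
coordinates of $g$.  So $\lambda$ is the union of a continuous
increasing chain of sets $X_\alpha$, starting with the empty set and
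with successive differences of size at most $\kappa$, such that $\pi$
induces an idempotent on each quotient $\Z^{X_\alpha}$.  Let
$A_\alpha$ be its group of fixed points.  At limit stages, $A_\alpha$
is the inverse limit of its predecessors.  By Lemma~\ref{inv}, whose
proof needs no restriction on cardinality, the restriction map
$A_{\alpha+1}\to A_\alpha$ is a split surjection whose kernel is a
summand of $\Z^{X_{\alpha+1}-X_\alpha}$.  This kernel is a product by
the case already treated.  By induction, $\pi\Z^\lambda$ is the direct
product of these kernels.
\end{pfof}

\begin{pfof}{part~2}
For a complete Boolean algebra $B$, let $\Z[B]$ be the Boolean power
of $\Z$.  Its elements are the maps $a:\Z\to B$ whose values are
pairwise disjoint and have join 1, and addition is given by
$$
(a+b)(n)=\bigvee_m\bigl(a(m)\wedge b(n-m)\bigr).
$$
This construction is functorial for Boolean homomorphisms that
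preserve countable joins, and $\Z[\scr P(X)]\cong\Z^X$.

Let $\mathbb P$ be the forcing that adds $\theta$ Cohen subsets of
$\kappa$, and let $B$ be its completion.  This forcing is
${<}\kappa$-closed, has size $\theta$, and satisfies the
$\kappa^+$-chain condition.  Since $\theta^\kappa=\theta$, both $B$
and $\Z[B]$ have cardinality $\theta$.  We shall show that $B$ is a
retract of the power set algebra $\scr P(\mathbb P)$ by homomorphisms
that preserve countable joins.

By strong compactness, fix a fine $\kappa$-complete ultrafilter
$\scr D$ on the set of subsets of $B$ of size less than $\kappa$.  For
$q\in\mathbb P$ and each such subset $s$, choose a condition
$q_s\leq q$ that decides every member of $s$.  Then
$$
U_q=\{b\in B:\{s:q_s\leq b\}\in\scr D\}
$$
is an ultrafilter in $B$ that contains $q$ and is closed under meets
of fewer than $\kappa$ elements.  So $i(b)=\{q:b\in U_q\}$ defines an
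embedding $i:B\to\scr P(\mathbb P)$ that preserves such meets.

Let $\Gamma\subseteq B$ be a generic ultrafilter.  Any sequence of
fewer than $\kappa$ members of $\Gamma$ lies in the ground model and
has its meet in $\Gamma$.  So, in the extension, the sets $i(b)$ with
$b\in\Gamma$ generate a proper $\kappa$-complete filter.  Since
$\kappa$ is still strongly compact, this filter extends to a
$\kappa$-complete ultrafilter.  Let $\dot{\scr W}$ be a name for one,
and for $Y\subseteq\mathbb P$ in the ground model define
$$
r(Y)=\|\check Y\in\dot{\scr W}\|\in B .
$$
Then $r$ is a Boolean homomorphism that preserves countable joins.  We
have $r(i(b))\geq b$ for all $b$.  Applying this also to the
complement of $b$, we get $r(i(b))=b$.

Consequently $\Z[B]$ is isomorphic to a summand of
$\Z^{\mathbb P}\cong\Z^\theta$.  It is not a product, because its
cardinality $\theta$ is an uncountable strong limit cardinal and so is
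not of the form $2^\mu$.

Finally, $F$ is not a summand of $\Z^\theta$, because $F^*=\Z^\omega$
is not free whereas $(\Z^\theta)^*$ is.  A Reid group that does not
have $F$ as a summand is a product, since every direct sum used in its
construction can have only finitely many non-zero terms.  Hence
$\Z[B]$ is not a Reid group.
\end{pfof}

\end{document}
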